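\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\arabic*)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{ques}{Question}
\newtheorem*{Tconj}{Thomas's conjecture}
\newtheorem*{Sconj}{Seymour's self-minor conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Thomas's and Seymour's minor conjectures for finite branch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minor of a graph arises from a subgraph by contracting disjoint connected sets of vertices, its branch sets. Thomas conjectured that the countable graphs are well-quasi-ordered as minors, and Seymour conjectured that every countably infinite graph is a proper minor of itself. Both conjectures permit infinite branch sets.

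We show that both are false for finite branch sets, and even for locally finite ones. There are counterexamples of tree-width two, and for finite branch sets there are counterexamples of every finite connectivity $k\geq2$. Moreover, the minor relation with finite branch sets is a complete analytic quasi-order on the countable graphs of tree-width two, a class that is well-quasi-ordered by ordinary minors.
\end{abstract}

\maketitle

\section{Overview}

\subsection{The conjectures of Thomas and Seymour}
A \emph{model} of a graph $G$ in a graph $G'$ is a family $(B_v\colon v\in V(G))$ of disjoint, non-empty, connected vertex sets in $G'$, the \emph{branch sets}, such that $G'$ has a $B_u$--$B_v$ edge whenever $uv$ is an edge of $G$. If there is such a model, then $G$ is a \emph{minor} of $G'$. The model is \emph{trivial} if $G=G'$ and $B_v=\{v\}$ for all $v$.

By the theorem of Robertson and Seymour \cite{RS}, the finite graphs are well-quasi-ordered as minors. Two conjectures from the 1980s would extend this to countable graphs; see \cite{Diestel,Oporowski,Thomas89}.

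\begin{Tconj}
In every sequence $G_0,G_1,\ldots$ of countable graphs there are indices $i<j$ such that $G_i$ is a minor of $G_j$.
\end{Tconj}

\begin{Sconj}
Every countably infinite graph is a proper minor of itself.
\end{Sconj}

The first statement is true for trees, by Nash-Williams \cite{NW}, and for graphs of any fixed finite tree-width, by Thomas \cite{Thomas89}. The second is true for trees, by Pott \cite{Pott}, and for rayless graphs, by Georgakopoulos \cite{Geo}. The known negative results concern uncountable graphs. Thomas \cite{Thomas88} found a counterexample of size continuum to well-quasi-ordering, and Komj\'ath \cite{Komjath} found antichains in every uncountable cardinality; see also Pitz \cite{Pitz}. Oporowski \cite{Oporowski} constructed a graph of size continuum that is not a proper minor of itself, and Krill \cite{Krill} obtained further such graphs from large antichains.

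For infinite graphs there is a second natural minor relation, in which only finite sets may be contracted. Call a model \emph{finite} if all its branch sets are finite. The two relations agree on locally finite graphs, since every model of a locally finite graph can be shrunk to a finite one. On countable graphs, finite models lie between subdivisions and arbitrary models: given a subdivision of a countable graph, enumerate its branch vertices and assign the inner vertices of each subdivided edge to the later of its two ends. In particular, the countable trees are well-quasi-ordered by finite models, because the theorem of Nash-Williams provides subdivisions. This leads to the following question:
\[
\textit{Do the conjectures of Thomas and Seymour hold with finite branch sets?}
\]
We know of no earlier countable counterexample to either statement in this form. Here we refute both. The conjectures with unrestricted branch sets are not decided by our results and remain open.

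\subsection{Our results}
Call a model \emph{locally finite} if each branch set is the vertex set of a locally finite tree in the host graph. Every finite model is locally finite.

\begin{mainresult}\label{main}
The following assertions hold for every integer $k\geq2$.
\begin{enumerate}
\item\label{m1} For every infinite cardinal $\kappa$ there are infinitely many rayless $k$-connected graphs of order $\kappa$ and tree-width $k$ such that every model of one of them in another has a branch set of size $\kappa$.
\item\label{m2} There is a family of $2^{\aleph_0}$ countably infinite $k$-connected graphs of tree-width $k$ such that every finite model of a member in the same or another member is trivial.
\item\label{m3} The relation `$G$ has a finite model in $G'$' is a complete analytic quasi-order, already on the countable $k$-connected graphs of tree-width $k$.
\end{enumerate}
Locally finite branch sets do not suffice either:
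\begin{enumerate}[resume]
\item\label{m4} There is a family of $2^{\aleph_0}$ countably infinite connected graphs of tree-width $2$ such that every locally finite model of a member in the same or another member is trivial.
\end{enumerate}
\end{mainresult}

Assertion~\ref{m1} with $\kappa=\aleph_0$ refutes Thomas's conjecture for finite branch sets. It also shows that his theorem on bounded tree-width needs branch sets as large as the graphs themselves. Assertion~\ref{m2} refutes Seymour's conjecture for finite branch sets. Assertion~\ref{m3} means that the relation is analytic and that every analytic quasi-order, for instance the subgraph relation on all countable graphs, reduces to it by a Borel map. The countable graphs of tree-width $2$ are planar, so all these phenomena occur among planar graphs.

The range of $k$ is best possible. The trees contain no infinite antichain \cite{NW}. At the other extreme, an infinitely connected graph contains a subdivided infinite complete graph, and hence a finite model of every countable graph.

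\subsection{Proof sketch}
Consider the case $k=2$. We take an infinitely branching rooted tree and join every node to its grandparent. The part of this graph above a node $t$, its \emph{cone}, is attached to the rest only at the parent and the grandparent of $t$. The parent has infinitely many neighbours in the cone, while the grandparent has just one.

Given a finite model of one such graph in another, look at the children of a node $u$. Their cones are all attached at the same two vertices, whose branch sets meet only a finite part of the host. So almost every one of these cones is sent into a cone of the host that avoids both branch sets (Lemma~\ref{lem_start}). Inside such a cone the model has no choice: the bottom node must go to the bottom node, and almost all its children inherit the same situation one level higher (Lemma~\ref{lem_step}). Thus the model climbs the two trees at equal speed. A small gadget lets us mark nodes so that marks are preserved along the way, and we obtain \ref{m1}--\ref{m3} from three different markings in Sections~\ref{sec_antichain}--\ref{sec_complete}.

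The effect resembles that of Robertson's antichain for topological minors, which consists of paths with doubled edges and marked ends; see \cite{LT}. Those graphs are finite, and a few contractions make them comparable. In our graphs the corresponding contractions would have to be made above infinitely many children of one node, all enlarging the same branch set.

In Section~\ref{sec_lf} we derive \ref{m4} from \ref{m1}. That step uses a known method, which turns an antichain into a graph without proper self-minors by taking its members as blocks; see Krill \cite{Krill} and compare Oporowski \cite{Oporowski}.

\subsection{Open problems}
The antichain in \ref{m1} collapses as soon as infinite stars are admitted as branch sets, as we note after Theorem~\ref{thm_antichain}.

\begin{ques}
Are the countable graphs of any fixed finite tree-width well-quasi-ordered by models whose branch sets are spanned by rayless trees?
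\end{ques}

\begin{ques}
Are the countable outerplanar graphs well-quasi-ordered by finite models?
\end{ques}

\section{Powers of marked trees}

Our graph-theoretic terminology is that of \cite{Diestel}. In this section and the next, fix an integer $k\geq2$ and an infinite cardinal $\kappa$.

We order the set $\kappa^{<\omega}$ of finite sequences by extension. The \emph{height} $|t|$ of a node $t$ is its length, and the \emph{root} is the empty sequence. A \emph{$\kappa$-branching tree} is a down-closed set $T\subseteq\kappa^{<\omega}$ in which the root has $\kappa$ children and every other node has either $\kappa$ children or none. Nodes with children are \emph{inner}. Let $T^+$ arise from $T$ by adding a chain of $k-1$ new nodes below the root. For a non-root node $t\in T$ and $1\leq i\leq k$, we write $t_i$ for the node of $T^+$ that lies $i$ steps below $t$. Thus $t_1$ is the parent of $t$.

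\begin{defn}
Let $T$ be a $\kappa$-branching tree, and let $A$ be a set of inner non-root nodes of $T$, which we call \emph{marked}. The graph $G_k(T,A)$ has as vertices the nodes of $T^+$ and one new vertex $t^*$ for every $t\in A$. Its edges are the following.
\begin{enumerate}
\item Two distinct nodes of $T^+$ are adjacent if one lies at most $k$ steps below the other.
\item For $t\in A$, the neighbours of $t^*$ are precisely $t,t_2,\ldots,t_k$.
\end{enumerate}
\end{defn}

This graph is built from a complete graph on $k$ vertices by repeatedly joining new vertices to complete subgraphs on $k$ vertices. Hence it is $k$-connected and has tree-width $k$. Its order is $\kappa$.

The \emph{cone} of a non-root node $t\in T$ is the set
\[
C(t):=\{u\in T\colon u\geq t\}\cup\{u^*\colon u\in A,\ u\geq t\}.
\]
The following properties are immediate from the definition.
\begin{enumerate}[label=(C\arabic*)]
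\item\label{C1} The cone $C(t)$ is connected, and its neighbourhood is $\{t_1,\ldots,t_k\}$.
\item\label{C2} The only neighbours of $t_k$ in $C(t)$ are $t$ and, if $t$ is marked, $t^*$. Each $t_i$ with $i<k$ is adjacent to all children of $t$.
\item\label{C3} The components of the graph induced on $C(t)\setminus\{t\}$ are the cones of the children of $t$ and, if $t$ is marked, $\{t^*\}$.
\end{enumerate}

\section{Models with small branch sets}

Let $T$ and $T'$ be $\kappa$-branching trees. Throughout this section, $(B_v)$ is a model of $G=G_k(T,A)$ in $G'=G_k(T',A')$ whose branch sets all have size less than $\kappa$. For $U\subseteq V(G)$ put $B(U):=\bigcup_{v\in U}B_v$. By \emph{almost all} we mean all but fewer than $\kappa$.

\begin{defn}
A non-root node $s\in T$ is \emph{matched} with a non-root node $t\in T'$ if $B(C(s))\subseteq C(t)$ and none of $B_{s_1},\ldots,B_{s_k}$ meets $C(t)$.
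\end{defn}

\begin{lemma}\label{lem_start}
For every inner node $u$ of $T$, almost every child of $u$ is matched with some node of $T'$.
\end{lemma}

\begin{proof}
The set $X:=B_{s_1}\cup\dots\cup B_{s_k}$ is the same for all children $s$ of $u$, and $|X|<\kappa$. Let $D$ be the down-closure in $T'^+$ of the root of $T'$ together with all nodes $t$ such that $t\in X$ or $t^*\in X$. Put $Y:=D\cup\{t^*\colon t\in D\cap A'\}$. Then $X\subseteq Y$. As every node has only finitely many nodes below it, we have $|Y|<\kappa$. The components of $G'-Y$ are the cones of the minimal nodes of $T'\setminus D$.

The sets $B(C(s))$, for the children $s$ of $u$, are disjoint and connected. So almost all of them avoid $Y$. Each of these lies in a component $C(t)$ of $G'-Y$, and this component avoids $X$.
\end{proof}

\begin{lemma}[The matching lemma]\label{lem_step}
Suppose that an inner node $s$ is matched with $t$. Then
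\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{sa} $t_k\in B_{s_k}$ and $t\in B_s$;
\item\label{sb} if $s$ is marked, then so is $t$;
\item\label{sc} almost every child of $s$ is matched with a child of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the $k$ disjoint sets $B_{s_1},\ldots,B_{s_k}$ avoids $C(t)$ and sends an edge to $B_s\subseteq C(t)$. By \ref{C1}, each of them therefore contains exactly one of $t_1,\ldots,t_k$, and all its edges to $C(t)$ start in that vertex.

\ref{sa} Let $i$ be such that $t_k\in B_{s_i}$. By \ref{C2}, the branch set of every neighbour of $s_i$ in $C(s)$ contains $t$ or $t^*$. So $s_i$ has at most two neighbours in $C(s)$. Since $s$ has infinitely many children, \ref{C2} for $s$ gives $i=k$.

In particular, $B_s$ contains $t$ or $t^*$. If $t\notin B_s$, then $B_s=\{t^*\}$ by \ref{C3}. This is impossible, as $s$ has infinite degree and $t^*$ has degree $k$.

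\ref{sb} If $s$ is marked, then $s^*$ is a neighbour of $s_k$ in $C(s)$. Its branch set cannot contain $t$, by \ref{sa}. Hence $t^*$ exists.

\ref{sc} By \ref{sa}, we have $t_{k-1}\in B_{s_j}$ for some $j<k$. Every child $s'$ of $s$ is adjacent to $s_j$, so $B_{s'}$ contains a neighbour of $t_{k-1}$. Moreover, $B(C(s'))$ is a connected subset of $C(t)\setminus\{t\}$ with more than one vertex or equal to the single branch set $B_{s'}$. By \ref{C3}, for all but at most one $s'$ it lies in the cone of a child $t'$ of $t$.

For each child $t'$ of $t$ we have $t'_k=t_{k-1}$, so this vertex has at most two neighbours in $C(t')$. Consequently $C(t')$ includes $B(C(s'))$ for at most two children $s'$ of $s$. The set $B_s$ meets fewer than $\kappa$ of the disjoint cones $C(t')$. Thus, for almost all $s'$, the set $B(C(s'))$ lies in a cone $C(t')$ that avoids $B_s$. Being a subset of $C(t)$, this cone also avoids $B_{s_1},\ldots,B_{s_{k-1}}$. As $(s'_1,\ldots,s'_k)=(s,s_1,\ldots,s_{k-1})$, the node $s'$ is matched with $t'$.
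\end{proof}

\section{An antichain of rayless graphs}\label{sec_antichain}

For $n\geq2$, let $T_n$ consist of all nodes of $\kappa^{<\omega}$ of height at most $n+1$, and let $A_n$ consist of all nodes of height $1$ or $n$. Put $H_n:=G_k(T_n,A_n)$.

The graph $H_n$ is rayless. Indeed, by \ref{C1} and \ref{C3}, a ray would have a tail in the cone of a node of height $1$, then a tail in the cone of a node of height $2$, and so on. But the cones of the nodes of height $n+1$ are finite. So the next result proves Theorem~\ref{main}\ref{m1}.

\begin{theorem}\label{thm_antichain}
If $H_n$ has a model in $H_m$ whose branch sets all have size less than $\kappa$, then $n=m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_start}, some node $s\in T_n$ of height $1$ is matched with a node $t\in T_m$. Applying Lemma~\ref{lem_step}\ref{sc} exactly $n-1$ times, we find a node $s'$ of height $n$ that is matched with a node $t'$ of height $|t|+n-1$. Both $s$ and $s'$ are marked, and hence so are $t$ and $t'$, by Lemma~\ref{lem_step}\ref{sb}. Therefore $|t|=1$ and $|t'|=m$, which gives $n=m$.
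\end{proof}

By contrast, $H_n$ has a model in $H_{n+k}$ whose branch sets are spanned by stars. For every node $s$ of height $2$, choose a node $t>s$ of height $2+k$ in $T_{n+k}$ and map the cone of $s$ in $H_n$ onto the cone of $t$ by the natural isomorphism. Map all other vertices to themselves. Finally, for each such $s$ and each $i\leq k$, add $t_i$ to the branch set of its neighbour $s_i$.

\section{Countable graphs without non-trivial finite self-models}\label{sec_rigid}

In this section and the next, let $\kappa=\aleph_0$ and $T=\omega^{<\omega}$.

For every infinite set $N$ of powers of $2$, fix an injection $e_N$ from the non-root nodes of $T$ to $N$ such that $e_N(s)\geq|s|$ for all $s$. For every non-root node $s$, mark all nodes $u\geq s$ of height $e_N(s)$. Let $A_N$ be the set of all nodes marked in this way, and put $G_N:=G_k(T,A_N)$. Every marked node has its height in $N$, and
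\begin{equation}\label{eq_code}
\textit{a node of height $e_N(s)$ is marked if and only if it extends $s$.}\tag{$*$}
\end{equation}

There are $2^{\aleph_0}$ infinite sets of powers of $2$ with pairwise finite intersections. Hence Theorem~\ref{main}\ref{m2} is a consequence of the following.

\begin{theorem}
Let $(B_v)$ be a finite model of $G_N$ in $G_M$. Then $N\cap M$ is infinite. If $N=M$, then the model is trivial.
\end{theorem}

\begin{proof}
Let $s$ be any node that is matched with some node $t$; such nodes exist by Lemma~\ref{lem_start}. By Lemma~\ref{lem_step}\ref{sc} there are sequences $s=s^0,s^1,\ldots$ and $t=t^0,t^1,\ldots$, in which each term is a child of the previous one, such that $s^n$ is matched with $t^n$ for all $n$. Put $d:=|t|-|s|$.

Let $p$ be any of the infinitely many numbers $e_N(s^n)$. The first sequence has a term of height $p$. This term extends $s^n$, so it is marked. By Lemma~\ref{lem_step}\ref{sb}, the term of height $p+d$ in the second sequence is marked too, and thus $p+d\in M$. If $p>2|d|$, then $p+d$ is a power of $2$ strictly between $p/2$ and $2p$. Hence $d=0$, and $N\cap M$ is infinite.

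Now assume that $N=M$. Taking $p=e_N(s)$ above, we find a marked node of height $e_N(s)$ that extends $t$. By \eqref{eq_code} it also extends $s$. As $|s|=|t|$, we conclude that $s=t$. So a node can be matched only with itself.

Let $x\in T^+$, and choose a node $u\in T$ that lies $k-1$ steps above $x$. By Lemma~\ref{lem_start}, some child $s$ of $u$ is matched, necessarily with itself. Since $x=s_k$, Lemma~\ref{lem_step}\ref{sa} yields $x\in B_x$.

It remains to consider the vertices $s^*$. All nodes of $T^+$ lie in their own branch sets, and the other vertices of $G_N$ are pairwise non-adjacent. So $B_{s^*}=\{u^*\}$ for some marked node $u$. The neighbours $u,u_2,\ldots,u_k$ of $u^*$ lie in their own branch sets, and among them must be a vertex from each of $B_s,B_{s_2},\ldots,B_{s_k}$. Hence $\{s,s_2,\ldots,s_k\}=\{u,u_2,\ldots,u_k\}$, and comparing the greatest elements gives $u=s$.

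We have shown that $v\in B_v$ for every vertex $v$. As the branch sets are disjoint, $B_v=\{v\}$.
\end{proof}

\section{A complete analytic quasi-order}\label{sec_complete}

A composition of finite models is a finite model. So the existence of a finite model defines a quasi-order on the graphs with vertex set $\omega$. It is analytic, because being a finite model is a Borel condition on a sequence of subsets of $\omega$ and a pair of graphs.

A \emph{tree on $2\times\omega$} is a non-empty set $S$ of pairs $(a,\sigma)\in2^{<\omega}\times\omega^{<\omega}$ with $|a|=|\sigma|$ that is closed under taking initial segments. A map $f\colon\omega^{<\omega}\to\omega^{<\omega}$ is \emph{Lipschitz} if it preserves length and extension. Write $S\leq_{\max}S'$ if there is a Lipschitz map $f$ such that $(a,\sigma)\in S$ implies $(a,f(\sigma))\in S'$.

\begin{theorem}[Louveau and Rosendal {\cite[Theorem~2.5]{LR}}]\label{thm_LR}
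For every analytic quasi-order $R$ on a Polish space there is a Borel map $x\mapsto S_x$ into the trees on $2\times\omega$ such that $x\mathrel{R}y$ if and only if $S_x\leq_{\max}S_y$.
\end{theorem}

Fix a map $\pi\colon\omega\to\omega$ that takes every value infinitely often, and apply it to sequences entry by entry. Fix also an injection $\ell\colon2^{<\omega}\to\{4,6,8,\ldots\}$ with $\ell(a)\geq|a|$ for all $a$. Given a tree $S$ on $2\times\omega$, let $A_S\subseteq T$ consist of
\begin{itemize}
\item all nodes of height $1$ or $2$, and
\item for each $a\in2^{<\omega}$, all nodes $t$ of height $\ell(a)$ with $(a,\pi(t\restriction|a|))\in S$.
\end{itemize}
Put $G_S:=G_k(T,A_S)$. We list its vertices in the order given by a fixed enumeration of all possible vertices. Then $S\mapsto G_S$ is a Borel map into the graphs on $\omega$, and Theorem~\ref{main}\ref{m3} follows from Theorem~\ref{thm_LR} and the next result.

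\begin{theorem}
The following are equivalent for trees $S$ and $S'$ on $2\times\omega$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S\leq_{\max}S'$;
\item $G_S$ is isomorphic to a subgraph of $G_{S'}$;
\item $G_S$ has a finite model in $G_{S'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $f$ witness (i). Since the fibres of $\pi$ are infinite, we can construct, level by level, an injective Lipschitz map $g\colon T\to T$ with $\pi(g(t))=f(\pi(t))$ for all $t$. Then $g(A_S)\subseteq A_{S'}$. Extend $g$ by the identity on $T^+\setminus T$ and by $t^*\mapsto g(t)^*$. The resulting map is injective and preserves edges.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). For every non-empty $\sigma\in\omega^{<\omega}$ we choose nodes $s(\sigma)$ and $t(\sigma)$ of height $|\sigma|$ such that $\pi(s(\sigma))=\sigma$, the node $s(\sigma)$ is matched with $t(\sigma)$, and both choices preserve extension.

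Suppose first that $|\sigma|=1$. There are infinitely many nodes $s$ with $\pi(s)=\sigma$. By Lemma~\ref{lem_start}, one of them, $s(\sigma)$, is matched with a node $t(\sigma)$. As $s(\sigma)$ and all its children are marked, Lemma~\ref{lem_step} shows that $t(\sigma)$ is marked and has a marked child. The only two consecutive heights that carry marks are $1$ and $2$, so $|t(\sigma)|=1$. Next, suppose that the choices for $\sigma$ have been made and that $\sigma'$ is a child of $\sigma$. Infinitely many children of $s(\sigma)$ are mapped to $\sigma'$ by $\pi$. By Lemma~\ref{lem_step}\ref{sc}, one of them, $s(\sigma')$, is matched with a child $t(\sigma')$ of $t(\sigma)$.

Define a Lipschitz map by $f(\emptyset):=\emptyset$ and $f(\sigma):=\pi(t(\sigma))$. The pair $(\emptyset,\emptyset)$ lies in every tree, so consider any $(a,\sigma)\in S$ with $\sigma\neq\emptyset$. Repeated use of Lemma~\ref{lem_step}\ref{sc} gives nodes $s\geq s(\sigma)$ and $t\geq t(\sigma)$, both of height $\ell(a)$, such that $s$ is matched with $t$. Since $\pi(s\restriction|a|)=\sigma$, we have $s\in A_S$. Hence $t\in A_{S'}$ by Lemma~\ref{lem_step}\ref{sb}, which says that $(a,f(\sigma))\in S'$.
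\end{proof}

\section{Lifting the counterexamples to locally finite branch sets}\label{sec_lf}

We need the following standard fact; see \cite[Lemma~4.3]{Krill} or \cite[Section~2.2]{Geo}.

\begin{lemma}\label{lem_blocks}
Let $(B_v)$ be a model of $G$ in $G'$, and let $D$ be a $2$-connected block of $G$. Then $G'$ has a block $D'$ such that the sets $B_v\cap V(D')$, for $v\in V(D)$, form a model of $D$ in $D'$.
\end{lemma}

Let $H_2,H_3,\ldots$ be the graphs of Section~\ref{sec_antichain} for $k=2$ and $\kappa=\aleph_0$. For every infinite set $N\subseteq\{2,3,\ldots\}$ we construct a graph $L_N$ in $\omega$ steps. Start with $H_{\min N}$. In each later step, choose a vertex that so far lies in only one block, and identify it with a vertex of a new copy of $H_n$, where $n$ is the least unused element of $N$. Only countably many vertices are ever created, so we can arrange that each of them eventually lies in two blocks.

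The resulting graph $L_N$ is countable and connected, and it has tree-width $2$. Its blocks are copies of the graphs $H_n$, one for each $n\in N$, and each vertex lies in exactly two blocks. Letting $N$ range over $2^{\aleph_0}$ infinite sets with pairwise finite intersections, we obtain Theorem~\ref{main}\ref{m4} from our last result.

\begin{theorem}
Let $(B_v)$ be a locally finite model of $L_N$ in $L_M$. Then $N\subseteq M$. If $N=M$, then the model is trivial.
\end{theorem}

\begin{proof}
Let $n\in N$, let $D$ be the block of $L_N$ with index $n$, and take $D'$ as in Lemma~\ref{lem_blocks}. For $v\in V(D)$, choose a locally finite tree in $L_M$ with vertex set $B_v$. A path between two vertices of a block stays in that block, so this tree induces a subtree on $B_v\cap V(D')$. The subtree is locally finite, and it is rayless because $D'$ is. By K\H{o}nig's infinity lemma, it is finite. Thus $D$ has a finite model in $D'$, and Theorem~\ref{thm_antichain} shows that $D'$ also has index $n$. Hence $N\subseteq M$.

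If $N=M$, then $D'=D$ for every block $D$. So for each vertex $v$, the connected set $B_v$ meets both blocks that contain $v$. Every path between these two blocks contains $v$, and therefore $v\in B_v$. As the branch sets are disjoint, the model is trivial.
\end{proof}

\end{document}
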